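\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\const}{const}

\title{Two-cocycles parameterize the simplest 3--3 relation:\\ a proof by elementary linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Korepanov found that 2-cocycles on the boundary of a 5-simplex parameterize a Zariski open set of the Grassmann-algebraic relations for Pachner move 3--3 with quasi-Gaussian weights. His argument relies on computer algebra at several points. We give a short proof, entirely by hand, of both directions: a cocycle yields a relation, and a relation yields a cocycle. One argument recovers the cocycle both from a single weight and from a whole relation. The open set becomes explicit: it corresponds exactly to the cocycles that vanish on no triangle.
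\end{abstract}

\section{Introduction}\label{s:i}

\subsubsection*{Pachner move 3--3 and its relation in Grassmann algebra}

The boundary of a 5-simplex can be cut into two clusters of three 4-simplices. Replacing one cluster with the other is the move 3--3, one of the moves that connect the triangulations of a piecewise linear four-manifold~\cite{Pachner}. Korepanov and Sadykov~\cite{KS} studied its algebraic counterpart~\eqref{33}, where a tetrahedron carries one anticommuting variable and a 4-simplex carries a Gaussian weight. They constructed an 18-parameter family of such relations.

\subsubsection*{The parameterization by 2-cocycles}

The main theorem of Korepanov's paper~\cite{K} explains the parameters. It deals with the slightly wider class of \emph{quasi-Gaussian} weights, and has three parts.
\begin{itemize}\itemsep 0pt
 \item[(A)] A generic weight of one 4-simplex determines a 2-cocycle up to a factor, and is determined by it up to gauge transformations \cite[Theorems 3 and~4]{K}.
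 \item[(B)] A generic 2-cocycle on~$\partial\Delta^5$ gives six weights satisfying the 3--3 relation \cite[Theorem~10]{K}.
 \item[(C)] This produces a Zariski open subset of all 3--3 relations, with 18 essential parameters \cite[Subsection~5.4]{K}.
\end{itemize}
In~\cite{K}, part~(A) rests on an identity found by computer algebra and on two rank calculations. Part~(B) needs further rank calculations and a check that the choices made in the six 4-simplices are compatible. Part~(C) is a parameter count, whose justification is left to a computer check of a $36\times36$ Jacobian determinant.

\subsubsection*{The results of this paper}

We prove (A) as Theorem~\ref{th:one}, and (B) and~(C) as Theorems \ref{th:main} and~\ref{th:18}, with none of these calculations. The only outside result we use, apart from the acyclicity of a simplex, is the classical Theorem~\ref{th:cl} on isotropic subspaces.

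The statements also become sharper. ``Generic'' is replaced by ``vanishing on no triangle'' for cocycles, and by an explicit condition called \emph{regularity} for weights. \emph{Every} relation between regular weights comes from a cocycle, and its two sides are nonzero. The elliptic formulas of~\cite{K} are a separate result, and we do not treat them.

\subsubsection*{Borrowed ideas and new steps}

Edge operators, the linear dependence between them at a vertex, and the definition of the cocycle as one additional dependence all come from~\cite{K}. The method of comparing two integrals through their annihilators is that of~\cite{KS,K}. The language of permitted colorings and edge vectors is taken from~\cite{hex}.

Our construction of weights uses cocycles modulo a fixed cocycle~$\omega$, with the bilinear form $\delta(cc'/\omega)$. Korepanov uses this quotient and this form one dimension higher, for heptagon relations \cite[Sections 3 and~7]{hept}. In our dimension, the matrix of the form appears in \cite[Subsection~2.2]{mult} and \cite[Subsection~5.1]{ff}. There it is deduced from edge operators already known to obey the relations of~\cite{K}, and the last step in our proof of Theorem~\ref{th:rec} is a version of that deduction.

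To our knowledge, the following three steps are new.
\begin{itemize}\itemsep 0pt
 \item The identity found by computer in~\cite{K} follows from one scalar product, permuted cyclically (Lemma~\ref{l:norm}).
 \item For regular weights, neither side of the relation vanishes (Lemma~\ref{l:side}), so the relation is \emph{equivalent} to the space of permitted colorings of~$\Delta^5$ being nine-dimensional.
 \item The inequality $9>5+3$ then supplies edge vectors on all of~$\Delta^5$ (Lemma~\ref{l:edge}). After this, the proof of~(A) proves~(C) as well.
\end{itemize}

\subsubsection*{Organization of the paper}

Below,
\begin{itemize}\itemsep 0pt
 \item in Section~\ref{s:basic}, we set up weights and colorings, and define regularity,
 \item in Section~\ref{s:to}, we build weights from a cocycle,
 \item in Section~\ref{s:from}, we recover the cocycle from the weights,
 \item and in Section~\ref{s:33}, we apply both constructions to the move 3--3.
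\end{itemize}

\section{Grassmann weights and colorings}\label{s:basic}

\subsection{Isotropic spaces of operators}

Let $\Lambda$ be the Grassmann algebra over~$\mathbb C$ with anticommuting generators $x_1,\dots,x_N$. We write $x_t$ also for left multiplication by~$x_t$, and $\partial_t$ for the left derivative. The latter obeys the Leibniz rule $\partial_t(fg)=(\partial_tf)g\pm f\partial_tg$, with plus for even~$f$ and minus for odd~$f$.

The Berezin integral~\cite{B} is given by $\int(f+gx_t)\,\mathrm dx_t=g$ for $f$ and~$g$ free of~$x_t$; multiple integrals are iterated. Integration in~$x_t$ kills the image of~$\partial_t$, and commutes with the operators $\partial_{t'}$ and~$x_{t'}$ for $t'\ne t$.

The operators $D=\sum_t(\beta_t\partial_t+\gamma_tx_t)$, with $\beta_t,\gamma_t\in\mathbb C$, form a $2N$-dimensional space with the nondegenerate scalar product
\[
DD'+D'D=\sum_t(\beta_t\gamma'_t+\beta'_t\gamma_t).
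\]
A subspace is \emph{isotropic} if this product vanishes on it. By the \emph{annihilator} of $f\in\Lambda$ we mean the space of those~$D$ for which $Df=0$. It is clearly isotropic if $f\ne0$. The following facts are classical, see \cite[Chapters II and~III]{C}.

\begin{theorem}\label{th:cl}
\begin{enumerate}\itemsep 0pt
 \item\label{i:irr} A nonzero subspace of~$\Lambda$ invariant under all $\partial_t$ and~$x_t$ is the whole of~$\Lambda$.
 \item\label{i:null} An isotropic subspace has dimension at most~$N$. If its dimension is~$N$, the elements of~$\Lambda$ that it annihilates form a line, spanned by an even or an odd element.
 \item\label{i:two} The variety of $N$-dimensional isotropic subspaces has two irreducible components. An orthogonal transformation of determinant~$-1$ exchanges them.
\end{enumerate}
\end{theorem}

\subsection{Weights of 4-simplices}

Let $\Delta=\Delta^n$ be the simplex with vertices $1,\dots,n+1$, where $n=4$ or~$5$. The letters $s$, $t$,~$u$ stand for its triangles, tetrahedra and 4-simplices. We fix an orientation of each face, and write $[u:t]$ and~$[t:s]$ for the incidence numbers. An edge~$ij$ or a triangle~$ijk$ is oriented by the written order of its vertices.

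Each tetrahedron~$t$ carries a Grassmann variable~$x_t$. Let $\Lambda_u$ be the algebra generated by the five~$x_t$ with $t\subset u$.

\begin{dfn}[\cite{K}]
A (quasi-Gaussian) \emph{weight} of~$u$ is a nonzero element $\mathcal W_u\in\Lambda_u$ whose annihilator~$V_u$ is five-dimensional. A \emph{gauge transformation} acts on~$V_u$ by an orthogonal transformation in each of the five planes $\mathbb C\partial_t\oplus\mathbb Cx_t$.
\end{dfn}

Gauge transformations are thus composed of renormalizations $x_t\mapsto\lambda x_t$, $\partial_t\mapsto\lambda^{-1}\partial_t$ and interchanges $\partial_t\leftrightarrow x_t$. We consider weights up to a numeric factor. By Theorem~\ref{th:cl}, a weight is then the same thing as a five-dimensional isotropic subspace. The basic example is the exponential of a quadratic form in the~$x_t$.

A \emph{coloring}~$v$ of a set of tetrahedra assigns a pair $v|_t=(\beta_t,\gamma_t)\in\mathbb C^2$ to each of them. For two colorings, we put
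\[
\langle v,v'\rangle_t=\beta_t\gamma'_t+\beta'_t\gamma_t .
\]
We identify a coloring~$v$ of the five faces of~$u$ with the operator
\begin{equation}\label{Du}
D_u(v)=\sum_{t\subset u}\bigl(\beta_t\partial_t+[u:t]\,\gamma_tx_t\bigr).
\end{equation}
So, $V_u$ becomes a space of colorings, equal to its own orthogonal complement for the scalar product
\begin{equation}\label{sc}
\sum_{t\subset u}[u:t]\,\langle v,v'\rangle_t .
\end{equation}
When several 4-simplices have weights, a coloring of all their tetrahedra is called \emph{permitted} if its restriction to each~$u$ lies in~$V_u$.

\subsection{Edge vectors and regular weights}

An \emph{edge vector} for an edge $b\subset u$ is a nonzero element of~$V_u$ vanishing on the two tetrahedra that do not contain~$b$. Under~\eqref{Du}, edge vectors are the edge operators of~\cite{K}.

\begin{dfn}
A weight is \emph{regular} if
\begin{itemize}\itemsep 0pt
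 \item[(R1)] each nonzero element of~$V_u$ is nonzero on at least three tetrahedra, and
 \item[(R2)] $\langle v_a,v_b\rangle_t\ne0$ whenever $v_a$ and~$v_b$ are edge vectors for two different edges of~$t$ with a common vertex.
\end{itemize}
\end{dfn}

\begin{lemma}\label{l:reg}
Regularity is a Zariski open condition on~$V_u$. For a regular weight,
\begin{enumerate}\itemsep 0pt
 \item\label{i:onto} every coloring of two tetrahedra of~$u$ extends to an element of~$V_u$,
 \item\label{i:line} each edge~$b$ has an edge vector~$v_b$, unique up to a factor and nonzero on all three tetrahedra containing~$b$,
 \item\label{i:opp} $\langle v_a,v_b\rangle_t=0$ if $a$ and~$b$ are opposite edges of~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume just~(R1). If item~\ref{i:onto} failed, some nonzero coloring supported on two tetrahedra would be orthogonal to~$V_u$. It would then lie in~$V_u$, against~(R1). So, restriction to two tetrahedra maps $V_u$ onto~$\mathbb C^4$, and its kernel is a line. Together with~(R1), this gives item~\ref{i:line}. In item~\ref{i:opp}, only $t$ contains both edges, so the vanishing sum~\eqref{sc} reduces to one term.

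Condition~(R1) is open, since it says that $V_u$ meets ten fixed subspaces trivially. Where it holds, the lines~$\mathbb Cv_b$ are kernels of surjections and depend algebraically on~$V_u$. Hence (R2) is open there too.
\end{proof}

\section{From a 2-cocycle to weights}\label{s:to}

\subsection{A scalar product of cocycles}

Let $Z(\sigma)$ be the space of $\mathbb C$-valued 2-cocycles on a face~$\sigma$ of~$\Delta$. Its dimension is $3$, $6$ or~$10$ when that of~$\sigma$ is $3$, $4$ or~$5$. The 2-cocycles on~$\Delta^5$ are, of course, the same as those on~$\partial\Delta^5$.

Let $e_{ij}$ be the coboundary of the edge~$ij$: it equals~$1$ on each triangle~$ijk$, and $0$ on the triangles not containing this edge. Since a simplex is acyclic, $Z(\sigma)$ is the quotient of 1-cochains by 1-coboundaries. In other words, it is generated by the~$e_{ij}$ with $ij\subset\sigma$, and all relations between them follow from
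\begin{equation}\label{pres}
e_{ji}=-e_{ij},\qquad \sum_{j\ne i}e_{ij}=0\quad\text{for each vertex }i.
\end{equation}

Take $\omega\in Z(\Delta)$ that is \emph{nowhere zero}: $\omega_s\ne0$ for all~$s$. This excludes only finitely many hyperplanes in~$Z(\Delta)$. For 2-cochains $c,c'$ on a tetrahedron~$t$, put
\begin{equation}\label{Q}
Q_t(c,c')=\delta\Bigl(\frac{cc'}{\omega}\Bigr)(t)=\sum_{s\subset t}[t:s]\,\frac{c_sc'_s}{\omega_s}.
\end{equation}
In particular, for three different vertices $i,j,k$ of~$t$,
\begin{equation}\label{gram}
Q_t(e_{ij},e_{jk})=\frac{[t:ijk]}{\omega_{ijk}}.
\end{equation}

The form~$Q_t$ is nondegenerate on the four-dimensional space of 2-cochains. As $Q_t(c,\omega)=(\delta c)(t)$, the subspace~$Z(t)$ is the orthogonal complement of~$\omega|_t$, and it contains~$\omega|_t$. Therefore $Q_t$ induces a nondegenerate form on the plane $Z(t)/\mathbb C\omega|_t$. We now choose coordinates in this plane.

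\begin{dfn}
A \emph{frame} on~$t$ is a linear map $\varphi_t\colon Z(t)\to\mathbb C^2$ such that
\[
\langle\varphi_t(c),\varphi_t(c')\rangle_t=Q_t(c,c').
\]
A \emph{framed cocycle} $(\omega,\varphi)$ on~$\Delta$ is a nowhere zero 2-cocycle together with a frame on each tetrahedron.
\end{dfn}

All nondegenerate symmetric forms on a complex plane are equivalent. So, a frame exists, has kernel~$\mathbb C\omega|_t$, and is unique up to an orthogonal transformation of~$\mathbb C^2$. Frames on different tetrahedra are chosen independently of each other. Note also that a framed cocycle can be \emph{rescaled}:
\begin{equation}\label{scale}
(\omega,\varphi)\mapsto(\lambda^{-2}\omega,\lambda\varphi),\qquad\lambda\in\mathbb C^*.
\end{equation}

\begin{xmp}
Let $t=1234$, $\omega_{234}\ne\omega_{134}$, and $y_s=c_s/\omega_s$ for $c\in Z(t)$. Then
\[
Q_t(c,c)=\frac{\omega_{123}\,\omega_{124}\,(y_{123}-y_{124})^2-\omega_{134}\,\omega_{234}\,(y_{134}-y_{234})^2}{\omega_{234}-\omega_{134}},
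\]
and a frame is a factorization of this difference of squares as $2\beta_t(c)\gamma_t(c)$. We will not need this formula.
\end{xmp}

\subsection{The weights of a framed cocycle}

Given a framed cocycle, each 2-cocycle~$c$ on~$\Delta$, or on a 4-simplex, defines there a coloring~$\varphi(c)$ by $\varphi(c)|_t=\varphi_t(c|_t)$. If $\varphi(c)=0$, the ratio $c_s/\omega_s$ is constant within each tetrahedron, and hence constant. Thus
\begin{equation}\label{ker}
\ker\varphi=\mathbb C\omega .
\end{equation}

\begin{lemma}\label{l:V}
For each 4-simplex~$u$, the space
\begin{equation}\label{Vu}
V_u=\varphi\bigl(Z(u)\bigr)
\end{equation}
is the annihilator of a regular weight, with edge vectors~$\varphi(e_{ij})$.
\end{lemma}

\begin{proof}
The dimension of~$V_u$ is $6-1=5$ by~\eqref{ker}. It is isotropic because the scalar product~\eqref{sc} of $\varphi(c)$ and~$\varphi(c')$ equals $\delta\delta(cc'/\omega)(u)=0$.

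Suppose $\varphi(c)$ vanishes on three tetrahedra. Any two of them share a triangle, so $c=\lambda\omega$ on all three, with one~$\lambda$. They contain all triangles of~$u$ but one, and the cocycle condition gives $c=\lambda\omega$ on that one also. Hence $\varphi(c)=0$, which proves~(R1).

The vector~$\varphi(e_{ij})$ vanishes on the tetrahedra not containing~$ij$, and is nonzero by~\eqref{gram}. As we saw in the proof of Lemma~\ref{l:reg}, (R1) makes it the only edge vector for~$ij$, up to a factor. Now (R2) follows from~\eqref{gram}.
\end{proof}

We call~\eqref{Vu} the \emph{weights of the framed cocycle}. Rescaling does not alter them. Changing the frames acts on them by gauge transformations, and every gauge transformation of a given~$V_u$ arises in this way.

\section{From weights to a 2-cocycle}\label{s:from}

\subsection{The general theorem}

Let each 4-simplex of $\Delta=\Delta^n$ carry a regular weight, and let $K$ be the space of permitted colorings of~$\Delta$. For $n=4$, there is just one weight, and $K=V_u$.

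\begin{theorem}\label{th:rec}
Suppose that either $n=4$, or $n=5$ and $\dim K=9$. Then the given weights are the weights of a framed cocycle on~$\Delta$, which is unique up to rescaling.
\end{theorem}

We first prove two lemmas under the same assumptions. Let $K_i\subset K$ consist of the colorings that vanish on all tetrahedra not containing the vertex~$i$.

\begin{lemma}\label{l:edge}
For $i\ne j$, the space $K_i\cap K_j$ is a line, and its nonzero elements restrict to edge vectors on each $u\supset ij$. Moreover, $\dim K_i\le n-1$.
\end{lemma}

\begin{proof}
For $n=4$, this follows from items \ref{i:onto} and~\ref{i:line} of Lemma~\ref{l:reg}.

Let $n=5$, and let $u_i$ be the 4-simplex opposite~$i$. Then $K_i$ is the kernel of the restriction $K\to V_{u_i}$, so its codimension in~$K$ is at most~$5$. Next, $K_i\cap K_j$ is the kernel of $K_i\to V_{u_j}$. The image of this map vanishes on the tetrahedron $u_i\cap u_j$, so it has dimension at most~$3$ by item~\ref{i:onto} of Lemma~\ref{l:reg}. As $9>5+3$, we have $K_i\cap K_j\ne0$.

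On each $u\supset ij$, an element of $K_i\cap K_j$ is either zero or an edge vector. Any two such~$u$ share a tetrahedron containing~$ij$. By item~\ref{i:line} of Lemma~\ref{l:reg}, an element vanishing on one such~$u$ therefore vanishes on all of them, and so is zero. Hence $\dim(K_i\cap K_j)=1$, and $\dim K_i\le1+3$.
\end{proof}

\begin{lemma}\label{l:norm}
There are nonzero vectors $d_{ij}\in K_i\cap K_j$, unique up to a common factor, such that
\begin{equation}\label{drel}
d_{ji}=-d_{ij},\qquad\sum_{j\ne i}d_{ij}=0\quad\text{for each vertex }i.
\end{equation}
\end{lemma}

\begin{proof}
For a fixed~$i$, the $n$ lines $K_i\cap K_j$ lie in a space of dimension less than~$n$. So, we can choose $d_{ij}\in K_i\cap K_j$, not all zero, with $\sum_jd_{ij}=0$.

Take a tetrahedron~$t$ with vertices $i,j,k,l$, and a nonzero $v\in K_j\cap K_k$. Apply $\langle\,\cdot\,,v\rangle_t$ to our sum. Only $d_{ij}$, $d_{ik}$ and~$d_{il}$ can be nonzero on~$t$, and the edge~$il$ is opposite to~$jk$. By item~\ref{i:opp} of Lemma~\ref{l:reg}, we get
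\begin{equation}\label{key}
\langle d_{ij},v\rangle_t=-\langle d_{ik},v\rangle_t .
\end{equation}
By~(R2), this shows that $d_{ij}$ determines every~$d_{ik}$, and that if one of these vectors were zero, all would be. Thus none is zero.

Having done this at each vertex, define numbers~$\rho_{ij}$ by $d_{ji}=-\rho_{ij}d_{ij}$. With $v=d_{jk}$, equality~\eqref{key} reads
\begin{equation}\label{cyc}
\langle d_{ij},d_{jk}\rangle_t=\rho_{ki}\,\langle d_{jk},d_{ki}\rangle_t .
\end{equation}
Multiply this by its two cyclic shifts in $i,j,k$. The scalar products are nonzero and cancel, leaving
\begin{equation}\label{rho}
\rho_{ij}\,\rho_{jk}\,\rho_{ki}=1 .
\end{equation}
For each $j\ne1$, multiply the vectors~$d_{jk}$ by a common factor so that $d_{j1}=-d_{1j}$. Then $\rho_{1j}=\rho_{j1}=1$, and \eqref{rho} with $i=1$ gives $\rho_{jk}=1$ for all other pairs. This is~\eqref{drel}. Finally, \eqref{key} and the antisymmetry express all~$d_{ij}$ linearly through~$d_{12}$, which gives the uniqueness.
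\end{proof}

\begin{remark}
Equality~\eqref{rho} is the identity obtained by computer algebra in the proof of \cite[Theorem~3]{K}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Comparing \eqref{drel} with~\eqref{pres}, we get a linear map
\[
\varphi\colon Z(\Delta)\to K,\qquad e_{ij}\mapsto d_{ij}.
\]
In the same way, $e_{ij}\mapsto d_{ij}|_t$ defines a map $\varphi_t\colon Z(t)\to\mathbb C^2$ for each~$t$, and $\varphi(c)|_t=\varphi_t(c|_t)$. In both cases of the theorem, $\dim Z(\Delta)=\dim K+1$. Hence there is a cocycle $\omega\ne0$ with $\varphi(\omega)=0$. We show that the~$\varphi_t$ are frames for a multiple of~$\omega$.

For a triangle $s=ijk$ and a tetrahedron $t\supset s$, put
\[
g_{ijk}=[t:ijk]\,\langle d_{ij},d_{jk}\rangle_t .
\]
This number is nonzero by~(R2). It is invariant under cyclic shifts of $i,j,k$ by~\eqref{cyc}, and changes sign under $i\leftrightarrow k$. It also does not depend on~$t$. Indeed, two tetrahedra $t,t'\supset s$ span a 4-simplex~$u$, in which no other tetrahedron contains both $ij$ and~$jk$. The isotropy of~$V_u$ and the identity $\delta\delta=0$ give
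\[
[u:t]\,\langle d_{ij},d_{jk}\rangle_t=-[u:t']\,\langle d_{ij},d_{jk}\rangle_{t'},\qquad
[u:t][t:s]=-[u:t'][t':s],
\]
and it suffices to multiply these two equalities.

Now, for all $c,c'\in Z(t)$,
\begin{equation}\label{diag}
\langle\varphi_t(c),\varphi_t(c')\rangle_t=\sum_{s\subset t}[t:s]\,g_s\,c_sc'_s .
\end{equation}
We check this on generators $c=e_a$, $c'=e_b$. For adjacent edges, it is the definition of~$g$. For opposite edges, both sides vanish. The case $a=b$ follows, because \eqref{pres} expresses $e_a$ through two other generators.

Let $t$ have vertices $i,j,k,l$, and substitute $c=\omega|_t$, $c'=e_{ij}$ in~\eqref{diag}. As $[t:ijk]=-[t:ijl]$, the result is $g_{ijk}\,\omega_{ijk}=g_{ijl}\,\omega_{ijl}$. So, the product $g_s\omega_s$ is the same for any two triangles with a common edge, and hence for all triangles. It is nonzero because $\omega\ne0$. Dividing $\omega$ by it, we get $\omega_s=1/g_s$, and \eqref{diag} says that $(\omega,\varphi)$ is a framed cocycle. The space $\varphi(Z(u))$ is spanned by restrictions of the~$d_{ij}$, so it lies in~$V_u$. Both spaces are five-dimensional, so they coincide.

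If $(\omega',\varphi')$ gives the same weights, the vectors~$\varphi'(e_{ij})$ have the properties listed in Lemma~\ref{l:norm}. Hence $\varphi'=\lambda\varphi$ for some $\lambda\ne0$, and then $\omega'=\lambda^{-2}\omega$ by~\eqref{gram}.
\end{proof}

\subsection{A single 4-simplex}

For $n=4$, Theorem~\ref{th:rec} attaches to each regular weight a cocycle~$\omega$, defined up to a factor. This is the $\mathcal W$-cocycle of~\cite{K}: the~$d_{ij}$ are the normalized edge operators, and if $\omega=\delta\nu$, then $\varphi(\omega)=0$ is the additional dependence $\sum_b\nu_bd_b=0$ between them.

\begin{theorem}\label{th:one}
Regular weights form a dense Zariski open subset of all weights of a 4-simplex. Passing to the cocycle is a bijection from regular weights, taken up to gauge transformations, onto nowhere zero 2-cocycles, taken up to a factor.
\end{theorem}

\begin{proof}
The subset is open by Lemma~\ref{l:reg} and nonempty by Lemma~\ref{l:V}. It is preserved by an interchange $\partial_t\leftrightarrow x_t$, so it meets both components in item~\ref{i:two} of Theorem~\ref{th:cl}, and is dense.

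By Lemma~\ref{l:V} and Theorem~\ref{th:rec}, regular weights correspond bijectively to framed cocycles up to rescaling. Passing to gauge classes amounts to forgetting the frames.
\end{proof}

\section{Two-cocycles and the move 3--3}\label{s:33}

\subsection{The relation and the main theorem}

From now on, $n=5$. The left-hand side of the move consists of the 4-simplices $12345$, $12346$, $12356$, and the right-hand side consists of $12456$, $13456$, $23456$. Each tetrahedron lies in exactly two 4-simplices. It is \emph{inner} if these belong to the same side, and a \emph{boundary} tetrahedron otherwise. There are three inner tetrahedra on each side and nine boundary ones, and each 4-simplex has two inner and three boundary faces. The 3--3 relation is
\begin{multline}\label{33}
\iiint\mathcal W_{12345}\mathcal W_{12346}\mathcal W_{12356}\,\mathrm dx_{1234}\,\mathrm dx_{1235}\,\mathrm dx_{1236}\\
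=\const\iiint\mathcal W_{12456}\mathcal W_{13456}\mathcal W_{23456}\,\mathrm dx_{1456}\,\mathrm dx_{2456}\,\mathrm dx_{3456}.
\end{multline}

We orient the 4-simplices on the right as parts of~$\partial\Delta^5$, and those on the left in the opposite way. The two sides then have the same oriented boundary. That is, the sum $\epsilon_t=\sum_u[u:t]$ over the 4-simplices of one side is the same for both sides. It is $0$ for inner~$t$ and $\pm1$ for boundary~$t$.

\begin{theorem}\label{th:main}
\begin{enumerate}\itemsep 0pt
 \item\label{i:dir} For every nowhere zero 2-cocycle on~$\partial\Delta^5$ and every choice of frames, the six weights~\eqref{Vu} are regular and satisfy~\eqref{33}, with both sides nonzero.
 \item\label{i:conv} Any six regular weights satisfying~\eqref{33} are the weights of a framed cocycle, which is unique up to rescaling.
\end{enumerate}
\end{theorem}

\begin{remark}
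In item~\ref{i:dir}, the cocycle of~$\mathcal W_u$ is the restriction~$\omega|_u$, and its edge operators are $D_u(\varphi(e_{ij}))$. By~\eqref{Du}, their $t$-components in the two 4-simplices containing~$t$ are equal for a boundary~$t$, and differ by the sign of~$x_t$ for an inner~$t$. These are the consistency conditions of \cite[Subsection~5.3]{K}. In our terms, they say just that both 4-simplices use the same frame on~$t$, so there is no compatibility to check.
\end{remark}

\subsection{One side of the relation, and the proof}

\begin{lemma}\label{l:side}
Let the three weights on one side of~\eqref{33} be regular, and let $I$ be their triple integral. Let $L$ consist of the restrictions to the boundary tetrahedra of the permitted colorings of this side. Then $I\ne0$, each permitted coloring is determined by its restriction, $\dim L=9$, and the annihilator of~$I$ consists exactly of the operators
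\[
D(v)=\sum_{\mathrm{boundary}\;t}(\beta_t\partial_t+\epsilon_t\gamma_tx_t),\qquad v\in L.
\]
\end{lemma}

\begin{proof}
In this proof, call the three 4-simplices $u_1,u_2,u_3$, their weights $\mathcal W_1,\mathcal W_2,\mathcal W_3$, and the inner tetrahedra $t_1=u_1\cap u_2$, $t_2=u_2\cap u_3$, $t_3=u_3\cap u_1$. Recall that each weight is even or odd.

First, we show that $I\ne0$. Let $\mathcal A_r$ be the algebra with unity generated by $\partial_t$ and~$x_t$ for the three boundary faces of~$u_r$. Let $P$ be $\partial_t$ or~$x_t$ for an inner face of~$u_r$. By item~\ref{i:onto} of Lemma~\ref{l:reg}, applied to the two inner faces, $P\mathcal W_r=P'\mathcal W_r$ for some $P'\in\mathcal A_r$. Since $P$ anticommutes with the generators of~$\mathcal A_r$, it preserves the space $\mathcal A_r\mathcal W_r$. By item~\ref{i:irr} of Theorem~\ref{th:cl}, this space is all of~$\Lambda_{u_r}$. In particular, $A_r\mathcal W_r=x_{t_r}$ for some $A_r\in\mathcal A_r$, which can be taken even or odd. The variables of~$A_r$ are not integrated over, and do not occur in the other two weights. Therefore
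\[
A_1A_2A_3\,I=\pm\iiint x_{t_1}x_{t_2}x_{t_3}\,\mathrm dx_{t_1}\,\mathrm dx_{t_2}\,\mathrm dx_{t_3}=\pm1 .
\]

Second, let $v$ be a permitted coloring of the side. The Leibniz rule and the definition of~$\epsilon_t$ give
\begin{multline*}
\sum_t(\beta_t\partial_t+\epsilon_t\gamma_tx_t)\,(\mathcal W_1\mathcal W_2\mathcal W_3)
=\bigl(D_{u_1}(v)\mathcal W_1\bigr)\mathcal W_2\mathcal W_3\\
\pm\mathcal W_1\bigl(D_{u_2}(v)\mathcal W_2\bigr)\mathcal W_3
\pm\mathcal W_1\mathcal W_2\bigl(D_{u_3}(v)\mathcal W_3\bigr)=0 .
\end{multline*}
Here $t$ runs over all twelve tetrahedra of the side, and each sign is given by the parity of the product of weights standing before the operator. For an inner~$t$, we have $\epsilon_t=0$, and the term with~$\partial_t$ disappears on integration. Hence $D(v)I=0$.

Third, we count dimensions. Permitted colorings are singled out in the 15-dimensional space $V_{u_1}\oplus V_{u_2}\oplus V_{u_3}$ by six equations, two for each inner tetrahedron. By~(R1), a permitted coloring that vanishes on the boundary is zero. So, $\dim L\ge9$. But $D$ embeds $L$ in the annihilator of~$I$, a nonzero element in nine variables, and this annihilator has dimension at most~$9$. Hence $\dim L=9$, and $D(L)$ is the whole annihilator.
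\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take any six regular weights, and let $L_{\mathrm l}$ and~$L_{\mathrm r}$ be the spaces of Lemma~\ref{l:side} for the two sides. By that lemma and item~\ref{i:null} of Theorem~\ref{th:cl}, the two integrals are nonzero, and they are proportional if and only if $L_{\mathrm l}=L_{\mathrm r}$. A permitted coloring of~$\Delta^5$ is a pair of permitted colorings of the sides that agree on the boundary. Thus $K\cong L_{\mathrm l}\cap L_{\mathrm r}$, and
\[
\text{relation~\eqref{33} holds}\quad\Longleftrightarrow\quad\dim K\ge9\quad\Longleftrightarrow\quad\dim K=9 .
\]

The weights of a framed cocycle are regular by Lemma~\ref{l:V}. For them, $K$ contains $\varphi(Z(\Delta^5))$, whose dimension is $10-1=9$ by~\eqref{ker}. This proves item~\ref{i:dir}. Conversely, if \eqref{33} holds, then $\dim K=9$, and Theorem~\ref{th:rec} gives item~\ref{i:conv}.
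\end{proof}

\subsection{The eighteen parameters}

By a \emph{relation} we now mean a six-tuple of weights, each taken up to a factor, that satisfies~\eqref{33}. Renormalizing the variable of an inner tetrahedron only multiplies one integral by a number. As in~\cite{KS,K}, these six renormalizations are not counted among the essential parameters.

\begin{theorem}\label{th:18}
The relations obtained from framed cocycles form a nonempty Zariski open subset of all relations. Up to renormalizations on inner tetrahedra, they depend on exactly $18$ parameters.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, they are precisely the relations whose six weights are regular. This condition is open by Lemma~\ref{l:reg}.

Framed cocycles form a manifold of dimension $10+15$: there are ten parameters in~$\omega$, and one in the frame on each tetrahedron. By Theorem~\ref{th:main}, two of them give the same relation exactly when they differ by a rescaling~\eqref{scale}. Rescalings and inner renormalizations together give an action of~$(\mathbb C^*)^7$. It is free, because a rescaling with $\lambda\ne1$ changes the boundary frames, and each nontrivial renormalization changes its own inner frame and nothing else. There remain $25-7=18$ parameters: nine for $\omega$ up to a factor, and nine for the boundary frames.
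\end{proof}

\begin{remark}
Like~\cite{K}, we do not describe the relations outside the open set. Some restriction on the weights is unavoidable. For instance, if the first two weights on the left of~\eqref{33} are divisible by~$x_{1234}$ and the first two on the right by~$x_{1456}$, then both sides vanish, whatever the remaining two weights are.
\end{remark}

\end{document}
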